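\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\DeclareMathOperator{\fpt}{fpt}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The diagonal $F$-threshold of a diagonal hypersurface]{On the diagonal $F$-threshold of a diagonal hypersurface with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert--Kunz multiplicity and the $F$-pure threshold of the hypersurface $x_1^{d_1}+\cdots+x_n^{d_n}=0$ can be computed for all exponents and in every characteristic $p$. For the diagonal $F$-threshold, formulas are known when $n=2$ and when the exponents are equal. We treat arbitrary exponents.

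We give an explicit recursion for the largest power of the maximal ideal that is not contained in a given Frobenius power. From it we prove that the threshold is always rational, that for large $p$ it is a rational function of $p$ on each residue class modulo a fixed integer, and that it converges to an explicit limit as $p\to\infty$. We also obtain closed formulas in three variables for all $p$, and in the case $\sum 1/d_k>2$ for large $p$.
\end{abstract}

\maketitle

\section{Introduction}

The $F$-thresholds measure singularities in characteristic $p>0$ by comparing ordinary powers of ideals with Frobenius powers. They were introduced for regular rings by Musta\c{t}\u{a}, Takagi, and Watanabe \cite{MTW}, and in general by the same authors together with Huneke \cite{HMTW}. If $\mm$ is a maximal ideal in a Noetherian ring $R$ of characteristic $p$, and $q$ runs through the powers of $p$, then the \emph{diagonal $F$-threshold} of $R$ at $\mm$ is
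\[
c(R)=\lim_{q\to\infty}\frac{\nu(q)}{q},\qquad\text{where }\ \nu(q)=\max\{N \mid \mm^N\not\subseteq \mm^{[q]}\}.
\]
The limit exists by a theorem of De Stefani, N\'u\~nez-Betancourt, and P\'erez \cite{DNP}. Two questions go back to the papers where these invariants were defined. The first is whether they are rational \cite{HMTW}. The second is how they vary when a fixed equation is reduced modulo different primes. In particular, one wants to know when they converge, and when they are given by rational functions of $p$ on residue classes, see \cite[Section 3]{MTW} for the case of the $F$-pure threshold.

The standard family on which to study such questions consists of the diagonal hypersurfaces
\[
R=\kk[x_1,\dots,x_n]/(x_1^{d_1}+\cdots+x_n^{d_n}).
\]
The aim of this article is to answer both questions for the diagonal $F$-threshold of every ring in this family. Let us first review what is known.

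Han and Monsky \cite{HM} gave an algorithm for the Hilbert--Kunz multiplicity of a diagonal hypersurface and proved that it is rational, and Gessel and Monsky \cite{GM} found its limit as $p\to\infty$. Hern\'andez \cite{Hernandez} computed the $F$-pure threshold, and Caminata, Shideler, Tucker, and Zerman \cite{CSTZ} studied the $F$-signature.

Matsuda, Ohtani, and Yoshida \cite{MOY} computed the diagonal $F$-threshold of binomial hypersurfaces, which covers $n=2$. Vraciu \cite{Vraciu} gave a formula for hypersurfaces with $d_1=\cdots=d_n$, and this is the result closest to ours. For standard graded domains of dimension two, rationality and convergence were established by Trivedi and Watanabe \cite{TW} and Trivedi \cite{Trivedi}.

When the exponents are equal, $\nu(q)$ is the top degree of a graded algebra, and finding it amounts to measuring how far a monomial complete intersection is from having the weak Lefschetz property. The algebras with this property were recently classified by Kyomuhangi, Marangone, Raicu, and Reed \cite{KMRR} and by LaClair \cite{LaClair}. When the exponents differ, the powers of $\mm$ no longer come from the grading of $R$, and ranks of multiplication maps do not carry enough information, see Example \ref{ex:799}. One needs to know which individual monomials survive.

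The sections are arranged in the following way. In Section 2 we use a grading by residue classes to pass to a monomial complete intersection modulo the sum of the variables. Section 3 gives a formula for the Jordan blocks in two variables. We iterate it in Section 4 to determine $\nu(q)$ in Theorem \ref{thm:nu}, and we deduce in Theorem \ref{thm:rational} that $c(R)$ is rational and is given by rational functions of $p$. In Section 5 we compute the limit as $p\to\infty$ in Theorem \ref{thm:limit}, and express $c(R)$ through $F$-pure thresholds when $\sum 1/d_k>2$ in Theorem \ref{thm:fpt}. Section 6 contains a closed formula in three variables, Theorem \ref{thm:three}, and Section 7 lists two questions that we leave open. An appendix provides the facts on finite automata that we use.

\section{Algebraic preliminaries}

We let $\kk$ be a field of characteristic $p>0$, and the letters $q$ and $Q$ always denote powers $p^e$ with $e\geq0$. Fix $n\geq 2$ and exponents
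\[
d_1\geq d_2\geq\cdots\geq d_n\geq 2,
\]
and put $t_k=1/d_k$ and $T=t_1+\cdots+t_n$. We write $f=x_1^{d_1}+\cdots+x_n^{d_n}$, $R=\kk[x_1,\dots,x_n]/(f)$ and $\mm=(x_1,\dots,x_n)$. Then $\nu(q)$ is the largest total degree of a monomial outside $(f,x_1^q,\dots,x_n^q)$. The sum of the entries of a vector $\alpha\in\NN^n$ is denoted $|\alpha|$, and $\|\cdot\|$ is the $\ell^1$-norm.

For a vector $b$ of $n$ positive integers, let
\[
A(b)=\kk[y_1,\dots,y_n]/(y_1^{b_1},\dots,y_n^{b_n}),\qquad \ell=y_1+\cdots+y_n,
\]
and
\[
W(b)=\max\{d_1\alpha_1+\cdots+d_n\alpha_n \mid y^\alpha\neq0\text{ in }A(b)/(\ell)\}.
\]
To relate $\nu$ to $W$, we grade monomials by the residues of their exponents. This device goes back to Han and Monsky \cite{HM}, and it is used for power sums by Jonsson Kling and Lundqvist in \cite[Section 3]{JKL}.

\begin{lemma}\label{lem:grading}
For $\rho\in\NN^n$ with $\rho_k<\min(d_k,q)$, let $b(q,\rho)$ be the vector with entries $\lceil (q-\rho_k)/d_k\rceil$, and let $b(q)=b(q,0)$. Then
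\[
\nu(q)=\max_\rho\big(|\rho|+W(b(q,\rho))\big)\qquad\text{and}\qquad c(R)=\lim_{q\to\infty}\frac{W(b(q))}{q}.
\]
\end{lemma}

\begin{proof}
Put $y_k=x_k^{d_k}$. The algebra $\kk[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q)$ is the direct sum over $\rho$ of the spans of the monomials $x^\rho y^\alpha$. Multiplication by $f$ preserves each summand, and the summand indexed by $\rho$ is isomorphic to $A(b(q,\rho))$, with $f$ acting as $\ell$. Since $x^\rho y^\alpha$ has total degree $|\rho|+\sum d_k\alpha_k$, the first formula follows. Each $A(b(q,\rho))$ is a quotient of $A(b(q))$, so $W(b(q))\leq\nu(q)\leq W(b(q))+\sum d_k$, which gives the second.
\end{proof}

As a graded $\kk[\ell]$-module, $A(b)$ is a direct sum of cyclic modules, which we call \emph{blocks}. A block of length $r$ with generator in degree $i$ is said to \emph{start} in degree $i$ and \emph{end} in degree $i+r-1$. These degrees do not depend on the chosen decomposition. The algebra $A(b)$ is Gorenstein with socle degree $\sigma=|b|-n$, so the blocks from degree $i$ to degree $j$ are as many as the blocks from degree $\sigma-j$ to degree $\sigma-i$.

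We will need the following case of Han's theorem on syzygy gaps \cite{Han}, for which a proof can be found in \cite{Monsky}.

\begin{theorem}[Han]\label{thm:Han}
Let $a,b,c$ be positive integers with even sum, each smaller than the sum of the other two. Then $\kk[x,y]/(x^a,y^b,(x+y)^c)$ is non-zero in degree $(a+b+c)/2-1$ if and only if there are a power $Q$ of $p$ and a vector $u\in\ZZ^3$ with odd sum such that $\|(a,b,c)-Qu\|<Q$.
\end{theorem}

\section{The blocks in two variables}

In this section we determine the blocks of $M=\kk[x,y]/(x^a,y^b)$ with respect to $\ell=x+y$. Their lengths can be computed by an algorithm of Renaud \cite{Renaud}, or from the determinants of Iima and Iwamatsu \cite{II}, but we need a formula that is the same for all primes. Put $m=\min(a,b)$. The description of the lengths in the first lemma is known, see \cite{II}, and we include a short proof.

\begin{lemma}\label{lem:layers}
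Fix a decomposition of $M$ into blocks. Exactly one block starts in each degree $0\leq i<m$, there are no other blocks, and the component of $x^i$ in the block starting in degree $i$ is a generator. Let $\lambda(a,b,i)$ be the length of this block. Then there are integers $0=j_0<j_1<\cdots<j_N=m$, called the \emph{breaks}, such that
\[
\lambda(a,b,i)=a+b-j_{l-1}-j_l\qquad\text{for } j_{l-1}\leq i<j_l.
\]
An integer $0<j<m$ is a break if and only if $M/(\ell^{a+b-2j})$ vanishes in degree $a+b-1-j$.
\end{lemma}

\begin{proof}
The first claim holds since $M/(\ell)=\kk[x]/(x^m)$. By duality, the block starting in degree $i$ ends in degree $a+b-2-\pi(i)$, where $\pi$ is a permutation of $\{0,\dots,m-1\}$. Thus $\lambda(a,b,i)=a+b-1-i-\pi(i)$.

Let $g$ generate the block starting in degree $i<m-1$. Modulo $\ell$, the element $xg$ is a non-zero multiple of $x^{i+1}$, so its component in the next block is a generator. Every power of $\ell$ that kills $g$ also kills $xg$, and hence $\lambda(a,b,i+1)\leq\lambda(a,b,i)$. In other words, $\pi(i+1)\geq\pi(i)-1$. It follows that $\pi$ is decreasing until it reaches the value $0$, since after an ascent it would have to repeat a value on its way down. So $\pi$ reverses an initial segment $\{0,\dots,j_1-1\}$. Continuing in the same way, we find $j_0<\cdots<j_N$ with $\pi(i)=j_{l-1}+j_l-1-i$ for $j_{l-1}\leq i<j_l$, which gives the lengths.

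The block starting in degree $i$ contributes to $M/(\ell^{a+b-2j})$ in degree $a+b-1-j$ exactly when $i\geq j$ and $\pi(i)<j$. Such an $i$ exists if and only if $j$ is not a break.
\end{proof}

Write $[z]_Q=Q\lfloor z/Q\rfloor$. For $z\in\NN$ and $Q=p^e$, this is the number obtained by replacing the last $e$ digits of $z$ in base $p$ by zeros.

\begin{proposition}\label{prop:lambda}
Let $0\leq i<m$, and let $Q$ be the largest power of $p$ such that
\begin{equation}\label{eq:carry}
[a+b-1-i]_Q=[i]_Q+[a-1-i]_Q+[b-1-i]_Q+Q.
\end{equation}
Then
\begin{equation}\label{eq:lambda}
\lambda(a,b,i)=[a-1-i]_Q+[b-1-i]_Q+Q.
\end{equation}
\end{proposition}

\begin{proof}
Condition \eqref{eq:carry} holds for $Q=1$ and fails for $Q\geq a+b$, so there is a largest $Q$.

For any power $Q$ of $p$, remove the points of $\{0,a,b,a+b\}+Q\ZZ$ from the real interval $(0,m)$, and call the remaining components \emph{$Q$-intervals}. Their endpoints are integers, and if $Q\leq Q'$, then every $Q$-interval lies in a $Q'$-interval. A $Q$-interval is determined by the values $m_0,m_1,m_2,m_3$ of
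\[
\lfloor \xi/Q\rfloor,\quad\lfloor (a-\xi)/Q\rfloor,\quad\lfloor (b-\xi)/Q\rfloor,\quad\lfloor (a+b-\xi)/Q\rfloor
\]
at its points $\xi$. We call it \emph{odd} if $m_3=m_0+m_1+m_2+1$. Taking $\xi=i+\frac12$, we see that \eqref{eq:carry} says that the $Q$-interval containing $(i,i+1)$ is odd.

The assignment
\[
(m_0,m_1,m_2)\mapsto u=(m_0+m_1+1,\;m_0+m_2+1,\;m_1+m_2+1)
\]
is a bijection from $\ZZ^3$ to the integer vectors with odd sum. Since $|\alpha|+|\beta|+|\gamma|$ is the largest of the four numbers $|\alpha\pm\beta\pm\gamma|$, the inequality
\begin{equation}\label{eq:ball}
\|(a,\,b,\,a+b-2\xi)-Qu\|<Q
\end{equation}
holds exactly when $\xi$, $a-\xi$, $b-\xi$ and $a+b-\xi$ lie in the open intervals $(Qz,Qz+Q)$ with $z=m_0$, $m_1$, $m_2$ and $m_0+m_1+m_2+1$, respectively. Hence every odd $Q$-interval is the solution set of an inequality \eqref{eq:ball}, and a point of $(0,m)$ satisfies such an inequality if and only if it lies in an odd $Q$-interval. By Lemma \ref{lem:layers} and Theorem \ref{thm:Han}, an integer $0<j<m$ is therefore a break if and only if it lies in no odd interval.

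Now let $Q$ be as in the statement, and let $I$ be the odd $Q$-interval containing $(i,i+1)$. It contains no break. An odd interval containing an endpoint of $I$ would strictly contain $I$, which contradicts the maximality of $Q$. So the endpoints $j'<j''$ of $I$ are consecutive breaks. By \eqref{eq:ball}, the midpoint $\xi$ of $I$ satisfies $a+b-2\xi=Qu_3$. Thus
\[
\lambda(a,b,i)=a+b-j'-j''=Q(m_1+m_2+1),
\]
which is \eqref{eq:lambda}.
\end{proof}

For large $p$, the formula shows that a block either has the largest possible length or has nearly the same length as in characteristic zero.

\begin{corollary}\label{cor:estimate}
Let $a,b\leq q$ and $0\leq i<m$. If $i<a+b-q$, then $\lambda(a,b,i)=q$. Otherwise $\lambda(a,b,i)<q$ and
\[
|\lambda(a,b,i)-(a+b-1-2i)|\leq q/p.
\]
\end{corollary}

\begin{proof}
Since $a+b-1-i<2q$, no $Q>q$ satisfies \eqref{eq:carry}. For $Q=q$, the condition reads $a+b-1-i\geq q$, and then \eqref{eq:lambda} gives the length $q$. In the remaining case the length is at most $a+b-1-i<q$. Moreover $Q\leq q/p$, and \eqref{eq:lambda} differs from $(a-1-i)+(b-1-i)+1$ by less than $Q$.
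\end{proof}

\section{The threshold in arbitrary characteristic}

Our goal in this section is to compute $\nu(q)$ for all exponents and all $q$, and then to draw conclusions about $c(R)$. We decompose $A(b)$ by adding one variable at a time, beginning with those that have the smallest weight $d_k$.

\begin{definition}
A vector $\beta\in\NN^n$ with $\beta_n=0$ is \emph{admissible} for $b$ if, starting from $r_n=b_n$ and proceeding through $k=n-1,\dots,1$, we have $\beta_k<\min(b_k,r_{k+1})$, where each new term is given by $r_k=\lambda(b_k,r_{k+1},\beta_k)$. We call $r_1,\dots,r_n$ the \emph{lengths} of $\beta$.
\end{definition}

For $\alpha,\beta\in\NN^n$, write $\alpha\preceq\beta$ if $|\alpha|=|\beta|$ and $\alpha_1+\cdots+\alpha_k\leq\beta_1+\cdots+\beta_k$ for all $k$. The next result is what lets us handle weights that do not come from the grading. In characteristic zero, bases of this kind are known from the work of Jonsson Kling, Lundqvist, Mohammadi, and Orth \cite{JKLMO} on Gr\"obner bases.

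\begin{proposition}\label{prop:basis}
The monomials $y^\beta$ with $\beta$ admissible form a basis of $A(b)/(\ell)$. In this algebra, every monomial $y^\alpha$ is a linear combination of admissible monomials $y^\beta$ with $\alpha\preceq\beta$.
\end{proposition}

\begin{proof}
Let $V_k=\kk[y_k]/(y_k^{b_k})$, and consider $A^{(k)}=V_k\otimes\cdots\otimes V_n$ as a module over $\kk[\ell_k]$, where $\ell_k=y_k+\cdots+y_n$. We construct, by descending induction on $k$, a decomposition of $A^{(k)}$ into blocks $M_{\beta_k,\dots,\beta_n}$, indexed by the tails of the admissible vectors. The block $M_{\beta_k,\dots,\beta_n}$ will have length $r_k$, and it will be generated by the component of $y_k^{\beta_k}\cdots y_n^{\beta_n}$ in it.

For $k=n$, take $M_0=V_n$. Suppose that $N=M_{\beta_{k+1},\dots,\beta_n}$ has been constructed, with generator $g$ as above. Sending $1$ to $1\otimes g$, and letting $x$ and $y$ act as $y_k$ and $\ell_{k+1}$, identifies $\kk[x,y]/(x^{b_k},y^{r_{k+1}})$ with $V_k\otimes N$, up to a shift in degree. Here $x+y$ corresponds to $\ell_k$. So Lemma \ref{lem:layers} gives a decomposition
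\begin{equation}\label{eq:refine}
V_k\otimes M_{\beta_{k+1},\dots,\beta_n}=\bigoplus_{0\leq\beta_k<\min(b_k,r_{k+1})}M_{\beta_k,\dots,\beta_n},
\end{equation}
in which the summand indexed by $\beta_k$ has length $r_k$ and is generated by the component of $y_k^{\beta_k}\otimes g$. This completes the construction.

For $k=1$, we get that the generators $g_\beta$ of the blocks $M_\beta$ form a basis of $A(b)/(\ell)$. Write $y^\alpha=\sum_\beta c_{\alpha\beta}g_\beta$ in this algebra, so that $c_{\beta\beta}\neq0$ for admissible $\beta$. Suppose that $c_{\alpha\beta}\neq0$. Then $|\alpha|=|\beta|$. By \eqref{eq:refine}, the projection from $A(b)$ to $M_\beta$ factors, for every $k$, through the projection to
\[
V_1\otimes\cdots\otimes V_{k-1}\otimes M_{\beta_k,\dots,\beta_n}.
\]
Hence $y_k^{\alpha_k}\cdots y_n^{\alpha_n}$ has a non-zero component in $M_{\beta_k,\dots,\beta_n}$. This block starts in degree $\beta_k+\cdots+\beta_n$, so $\alpha_k+\cdots+\alpha_n\geq\beta_k+\cdots+\beta_n$. We conclude that $\alpha\preceq\beta$.

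The matrix $(c_{\alpha\beta})$, restricted to admissible $\alpha$, is thus triangular with respect to $\preceq$ and has non-zero diagonal. Its inverse is triangular as well, and both statements follow.
\end{proof}

Together with Proposition \ref{prop:lambda}, the following theorem expresses $\nu(q)$ through additions and truncations of integers in base $p$.

\begin{theorem}\label{thm:nu}
We have $W(b)=\max\{\sum_k d_k\beta_k\mid\beta\text{ is admissible for }b\}$. Consequently,
\[
\nu(q)=\max\sum_{k=1}^n(\rho_k+d_k\beta_k),
\]
where the maximum is taken over all $\rho\in\NN^n$ with $\rho_k<\min(d_k,q)$ and all $\beta$ that are admissible for $b(q,\rho)$.
\end{theorem}

\begin{proof}
For any $\alpha\in\NN^n$,
\begin{equation}\label{eq:abel}
\sum_{k=1}^nd_k\alpha_k=\sum_{k=1}^{n-1}(d_k-d_{k+1})(\alpha_1+\cdots+\alpha_k)+d_n|\alpha|,
\end{equation}
and all coefficients on the right are non-negative. By Proposition \ref{prop:basis}, the admissible monomials are non-zero in $A(b)/(\ell)$, and every non-zero monomial $y^\alpha$ satisfies $\alpha\preceq\beta$ for some admissible $\beta$. This proves the formula for $W(b)$, and Lemma \ref{lem:grading} gives the one for $\nu(q)$.
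\end{proof}

We can now prove that the threshold is rational, and describe how it depends on the characteristic.

\begin{theorem}\label{thm:rational}
There are positive integers $S$, $P$ and $N$, depending only on $d_1,\dots,d_n$, with the following properties.
\begin{enumerate}
\item For every prime $p$, the sequence $\nu(p^e)-c(R)p^e$ is periodic with period $P$ for $e\geq S$. In particular, $c(R)$ is the rational number
\begin{equation}\label{eq:quotient}
c(R)=\frac{\nu(p^{S+P})-\nu(p^S)}{p^{S+P}-p^S}.
\end{equation}
\item For each residue $a$ modulo $N$, there is a rational function $C_a\in\mathbb{Q}(z)$ such that $c(R)=C_a(p)$ for all sufficiently large primes $p\equiv a\pmod N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lambda}, the relation $r=\lambda(a,b,i)$ is expressed by a first-order formula in addition, order, the constant $1$, and the relation ``$Q$ is a power of $p$ and $z'=[z]_Q$''. The formula does not depend on $p$. Multiplication by the fixed integer $d_k$ is repeated addition, and the entries of $b=b(q,\rho)$ are defined by $d_k(b_k-1)+\rho_k<q\leq d_kb_k+\rho_k$. Since $n$ is fixed, Theorem \ref{thm:nu} gives a formula of the same kind for the relation $z=\nu(q)$.

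The quantifiers in this formula can be bounded. Indeed, the numbers $\rho_k$, $b_k$, $\beta_k$ and $r_k$ are at most $q$, by Corollary \ref{cor:estimate} in the last case. Whenever \eqref{eq:carry} holds, both sides are less than $2q$. Also $d_kb_k+\rho_k<q+d_1$, and the sum to be maximized is at most $nq$. Choose $K$ with $2^K>n+d_1+4$, and for $q=p^e$ put $L=e+K$. Then the formula remains correct when all variables range over the integers in $[0,p^L)$.

By Lemma \ref{lem:closure}, there is thus a uniformly automatic family $X_{p,L}$ such that $X_{p,L}=\{\nu(p^{L-K})\}$ for all primes $p$ and all $L\geq K$. Let $S$ be the number of states of its automaton, and let $P=S!$. By Lemma \ref{lem:pumping}(1), for each prime $p$ and each $e\geq S$ there are rational numbers $A$ and $B$ with
\[
\nu(p^{e+iP})=Ap^{e+iP}+B\qquad\text{for all } i\geq0.
\]
Letting $i\to\infty$ shows that $A=c(R)$, and comparing $i=0$ with $i=1$ proves (1). By Lemma \ref{lem:pumping}(2), the numerator in \eqref{eq:quotient} is, for large $p$, a polynomial in $p$ on each residue class modulo some $N$. This proves (2).
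\end{proof}

The automaton in the proof is constructed effectively from $d_1,\dots,d_n$. So $S$ and $P$ can be computed, and \eqref{eq:quotient} and Theorem \ref{thm:nu} determine $c(R)$ in finitely many steps.

\section{The threshold in large characteristic}

We now let $p$ grow while the exponents stay fixed. For $s\geq0$, put
\[
G(s)=\max\Big\{\sum_{k=1}^{n-1}d_kz_k\;\Big|\;0\leq z_k\leq t_k,\ \sum_{k=1}^{n-1}z_k\leq s\Big\}.
\]
The maximum is attained by making first $z_1$, then $z_2$, and so on, as large as possible. The function $G$ is piecewise linear with slopes between $0$ and $d_1$, and it is strictly increasing on $[0,T-t_n]$. Let
\[
s_\infty=\min\big(T-t_n,\ \max(T/2,\,T-1)\big).
\]
We will show that $c(R)$ tends to $G(s_\infty)$, and we begin with the estimate needed for the upper bound.

\begin{lemma}\label{lem:upper}
Let $\beta$ be admissible for $b=b(q)$, with lengths $r_k$. If $r_1=q$, then $|\beta|\leq q(T-1)+1$. If $r_1<q$, then $2|\beta|\leq qT+(n-1)q/p$.
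\end{lemma}

\begin{proof}
The socle degree of $A(b)$ is $\sigma=\sum(b_k-1)\leq qT$. The block $M_\beta$ ends in degree $|\beta|+r_1-1\leq\sigma$, which gives the first claim. By Corollary \ref{cor:estimate}, $r_{k+1}=q$ implies $r_k=q$. So if $r_1<q$, then all lengths are less than $q$, and
\[
r_k\leq b_k-1+r_{k+1}-2\beta_k+q/p
\]
for all $k<n$. Adding these inequalities gives $1\leq r_1\leq\sigma+1-2|\beta|+(n-1)q/p$.
\end{proof}

For the lower bound we construct an admissible vector close to the one that attains $G(s_\infty)$.

\begin{lemma}\label{lem:lower}
We have $c(R)\geq G(s_\infty)-\binom{n-1}{2}d_1/p$.
\end{lemma}

\begin{proof}
Let $\kappa\leq n-1$ be the smallest index with $t_1+\cdots+t_\kappa\geq s_\infty$, and put $U=\sum_{k<\kappa}t_k$ and $V=\sum_{k>\kappa}t_k$. Then $G(s_\infty)$ is attained at the point given by $z_k=t_k$ for $k<\kappa$, $z_\kappa=s_\infty-U$, and $z_k=0$ for $k>\kappa$. In analogy with Corollary \ref{cor:estimate}, define $\tau_n=t_n$ and
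\[
\tau_k=\begin{cases}1&\text{if } z_k\leq t_k+\tau_{k+1}-1,\\ t_k+\tau_{k+1}-2z_k&\text{otherwise.}\end{cases}
\]
Note that $\tau_k\leq1$ for all $k$.

We claim that $z_k\leq\tau_{k+1}$ for all $k<n$. This is clear for $k>\kappa$, and it holds for $k=\kappa$ since $\tau_{\kappa+1}=\min(1,V)\geq t_n\geq t_\kappa$. If $\tau_\kappa$ is given by the second case, then $\tau_{\kappa+1}=V$ and $s_\infty=U+z_\kappa>T-1$. This forces $s_\infty\leq T/2$, so that $\tau_\kappa=U+T-2s_\infty\geq U$. In either case $\tau_\kappa\geq\min(1,U)$. For $k<\kappa$, we have $\tau_k=1$ if $\tau_{k+1}=1$, and $\tau_k=\tau_{k+1}-t_k$ otherwise. By descending induction, $\tau_{k+1}\geq\min(1,t_1+\cdots+t_k)\geq z_k$ for these $k$, and the claim follows.

Now let $b=b(q)$ and $\eta_k=(n-k)(q/p+1)$, and put $\beta_n=0$ and
\[
\beta_k=\max\big(0,\ \lceil qz_k-\eta_{k+1}\rceil-1\big)\qquad\text{for } k<n.
\]
We show by descending induction that $\beta$ is admissible and that $r_k\geq q\tau_k-\eta_k$. This holds for $k=n$. For $k<n$, either $\beta_k=0$ or
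\[
\beta_k<qz_k-\eta_{k+1}\leq\min(b_k,r_{k+1}),
\]
so $r_k$ is defined. If $r_k=q$, there is nothing more to prove. Otherwise Corollary \ref{cor:estimate} gives $\beta_k\geq b_k+r_{k+1}-q$ and
\[
r_k\geq q(t_k+\tau_{k+1})-2\beta_k-\eta_k.
\]
If $\tau_k$ is given by the second case, this suffices, because $\beta_k\leq qz_k$. If it is given by the first case, then $qz_k-\eta_{k+1}\leq b_k+r_{k+1}-q\leq\beta_k$. This forces $\beta_k=0$, and as $t_k+\tau_{k+1}\geq1$, we get $r_k\geq q-\eta_k$.

Thus $W(b(q))\geq qG(s_\infty)-d_1\sum_{k<n}(\eta_{k+1}+1)$. It remains to divide by $q$ and let $q\to\infty$.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $\kappa$ be the smallest index with $t_1+\cdots+t_\kappa\geq s_\infty$, and put
\[
c_\infty=\kappa-1+d_\kappa\,(s_\infty-t_1-\cdots-t_{\kappa-1}).
\]
Then $|c(R)-c_\infty|\leq n^2d_1/(2p)$ for every prime $p$. In particular, $c(R)$ converges to $c_\infty$ as $p\to\infty$.
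\end{theorem}

\begin{proof}
We have $c_\infty=G(s_\infty)$, so Lemma \ref{lem:lower} gives the lower bound. If $\beta$ is admissible for $b(q)$, then $\beta_k\leq qt_k$ and $\beta_n=0$. Hence $\sum d_k\beta_k\leq qG(|\beta|/q)$ and $|\beta|\leq q(T-t_n)$. Combined with Lemma \ref{lem:upper}, the last inequality gives $|\beta|/q\leq s_\infty+(n-1)/(2p)+1/q$. By Theorem \ref{thm:nu} and Lemma \ref{lem:grading}, we obtain $c(R)\leq G(s_\infty)+d_1(n-1)/(2p)$.
\end{proof}

When $T>2$, the blocks of length $q$ decide the maximum, and we get an exact formula. Recall that the \emph{$F$-pure threshold} of a polynomial $g$ vanishing at the origin is
\[
\fpt(g)=\lim_{q\to\infty}\frac1q\min\{h\mid g^h\in(x_1^q,\dots,x_n^q)\}.
\]
For diagonal polynomials it is given explicitly in \cite{Hernandez}.

\begin{theorem}\label{thm:fpt}
Assume that $1/d_1+\cdots+1/d_n>2$. Then, for all sufficiently large $p$,
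\[
c(R)=n-d_1+\sum_{k=2}^n(d_{k-1}-d_k)\,\fpt(x_k^{d_k}+\cdots+x_n^{d_n}).
\]
\end{theorem}

\begin{proof}
Here $s_\infty=T-1>T/2$, so $G(T/2)<c_\infty$. Let $b=b(q)$, and let $\beta$ be an admissible vector attaining $W(b)$, with lengths $r_k$. If $r_1<q$, then Lemma \ref{lem:upper} gives $W(b)/q\leq G(T/2)+d_1(n-1)/(2p)$. For $p$ large, Theorem \ref{thm:limit} rules this out for all large $q$. So we may assume that $r_1=q$.

We use the notation from the proof of Proposition \ref{prop:basis}. Let $h_k$ be the smallest exponent with $\ell_k^{h_k}=0$ in $A^{(k)}$. Then $r_k\leq h_k\leq q$, so $h_1=q$, and $h_k/q$ tends to $\varphi_k=\fpt(x_k^{d_k}+\cdots+x_n^{d_n})$. A block of $\kk[x,y]/(x^{b_k},y^{r_{k+1}})$ ends in degree at most $b_k+r_{k+1}-2$, which means that $\beta_k\leq b_k-1+r_{k+1}-r_k$. Therefore
\begin{equation}\label{eq:partial}
\beta_1+\cdots+\beta_k\leq\sum_{i=1}^k(b_i-1)+h_{k+1}-h_1\qquad\text{for all } k<n.
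\end{equation}

Let $M_\gamma$ be the block containing the socle of $A(b)$. By \eqref{eq:refine}, the block $M_{\gamma_k,\dots,\gamma_n}$ contains the socle of $A^{(k)}$. By duality it has the same length as the block starting in degree $0$, namely $h_k$. It follows that $\gamma_k=b_k-1+h_{k+1}-h_k$ for $k<n$, so $\gamma$ gives equality in \eqref{eq:partial} for every $k$. By \eqref{eq:abel}, $\gamma$ also attains $W(b)$. Letting $q\to\infty$, we find
\[
c(R)=\sum_{k=1}^{n-1}d_k(t_k+\varphi_{k+1}-\varphi_k).
\]
Since $\varphi_1=1$ and $\varphi_n=1/d_n$, this is the stated formula.
\end{proof}

\section{The case of three variables}

For $n=3$ there is only one length to compute, and we can carry out the maximization in every characteristic. Write $t=(t_1,t_2,t_3)$.

\begin{theorem}\label{thm:three}
Let $n=3$. If $t_3\geq t_1+t_2$, then $c(R)=2$. Assume that $t_3<t_1+t_2$, so that $c_\infty=1+d_2(t_2+t_3-t_1)/2$.
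\begin{enumerate}
\item If $\|p^et-u\|\geq1$ for all $e\geq0$ and all $u\in\ZZ^3$ with odd sum, then $c(R)=c_\infty$.
\item Otherwise, choose such a pair $(e,u)$ with $\|p^et-u\|<1$ and $e$ minimal, and put
\[
\delta=\frac{1-\|p^et-u\|}{p^e},\qquad\varepsilon=\max\Big(0,\ t_1-\frac{u_1}{p^e}\Big).
\]
Then
\[
c(R)=c_\infty+\max\Big(-\frac{d_2\delta}{2},\ \frac{d_2\delta}{2}-(d_1-d_2)\varepsilon\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b=b(q)$, so that $b_1\leq b_2\leq b_3$, and write $\lambda_j=\lambda(b_2,b_3,j-1)$. By Theorem \ref{thm:nu},
\[
W(b)+d_1+d_2=\max_{1\leq j\leq b_2}w_j,\qquad\text{where }\ w_j=d_2j+d_1\min(b_1,\lambda_j).
\]
If $t_3\geq t_1+t_2$, then Lemma \ref{lem:layers} gives $\lambda_{b_2}\geq b_3-b_2+1\geq b_1-1$. Since $w_j\leq d_2b_2+d_1b_1$ for all $j$, we get $c(R)=2$.

Assume now that $t_3<t_1+t_2$. For large $q$, the number $\xi=(b_2+b_3-b_1)/2$ lies in $(0,b_2)$. Let $j'<\xi\leq j''$ be consecutive breaks for $(b_2,b_3)$, and put $r=b_2+b_3-j'-j''$. We claim that
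\begin{equation}\label{eq:two}
\max_jw_j=\max\big(d_2j'+d_1b_1,\ d_2j''+d_1\min(b_1,r)\big).
\end{equation}
For $j\leq j'$ we have $\lambda_j>b_1$, so these indices contribute the first term. If $j'=0$, there are no such indices, but then $r\geq b_1$ and the first term is the smaller one. The indices $j'<j\leq j''$ contribute the second term. For $j>j''$, we have $\lambda_j\leq r$ and
\[
j+\lambda_j\leq b_2+b_3-j''\leq j''+\min(b_1,r).
\]
Hence $w_j\leq d_2(j+\lambda_j)+(d_1-d_2)\min(b_1,r)\leq w_{j''}$, and \eqref{eq:two} follows.

Put $\delta_q=2\min(\xi-j',\,j''-\xi)$ and $\varepsilon_q=\max(0,b_1-r)$. Using that $r-b_1=(\xi-j')-(j''-\xi)$, and considering the cases $r\geq b_1$ and $r<b_1$ separately, we rewrite \eqref{eq:two} as
\begin{equation}\label{eq:discrete}
\max_jw_j=d_1b_1+d_2\xi+\max\Big(-\frac{d_2\delta_q}{2},\ \frac{d_2\delta_q}{2}-(d_1-d_2)\varepsilon_q\Big).
\end{equation}
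Here $(d_1b_1+d_2\xi)/q$ tends to $c_\infty$, so it remains to find the limits of $\delta_q/q$ and $\varepsilon_q/q$.

By the proof of Proposition \ref{prop:lambda}, $(j',j'')$ is an odd $Q$-interval, where $Q\leq q$ is the largest power of $p$ for which some odd $Q$-interval meets $(j',j'')$. Reordering the coordinates in \eqref{eq:ball}, we get a vector $v\in\ZZ^3$ with odd sum such that
\[
r=Qv_1\qquad\text{and}\qquad\delta_q=Q-\|b-Qv\|.
\]
Since $\|b-qt\|<3$, we have $\delta_q<3$ unless $\|(q/Q)t-v\|<1$. In case (1), the last term of \eqref{eq:discrete} is therefore bounded, and $c(R)=c_\infty$.

In case (2), put $Q_0=q/p^e$. Then $Q_0-\|b-Q_0u\|>q\delta-3$. For large $q$, the point $\xi$ thus lies in an odd $Q_0$-interval, at distance more than $(q\delta-3)/2$ from its endpoints. This interval contains no break, so it lies in $(j',j'')$. Hence $Q\geq Q_0$ and $\delta_q>q\delta-3>3$. The minimality of $e$ now forces $Q=Q_0$. The two intervals then coincide, and $v=u$. It follows that $\delta_q/q\to\delta$ and $\varepsilon_q/q\to\varepsilon$, and \eqref{eq:discrete} gives the formula.
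\end{proof}

\begin{example}\label{ex:433}
Let $f=x_1^4+x_2^3+x_3^3$ and $p\geq5$. Then $c_\infty=13/8$. The last two coordinates contribute at least $2/3$ to $\|p^et-u\|$, and at least $1$ if $u_2+u_3$ is odd. So a distance less than $1$ occurs exactly when $p^e/4$ is within $1/4$ of an odd integer, and the distance is then $11/12$. Theorem \ref{thm:three} gives
\[
c(R)=\begin{cases}
13/8&\text{if } p\equiv\pm1\pmod 8,\\
13/8+1/(8p)&\text{if } p\equiv3\pmod 8,\\
13/8-1/(8p)&\text{if } p\equiv5\pmod 8.
\end{cases}
\]
The threshold thus approaches its limit from both sides. This differs from the $F$-pure threshold, which for large $p$ never exceeds its limit \cite{MTW}.
\end{example}

\begin{example}\label{ex:799}
For the same polynomial, take $p=5$ and $q=25$, so that $b=b(q)=(7,9,9)$. Figure \ref{fig:lengths} shows the lengths $\lambda(9,9,i)$, together with their values $17-2i$ in characteristic zero.

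\begin{figure}[h]
\begin{center}
\begin{tabular}{c|ccccccccc}
$i$&0&1&2&3&4&5&6&7&8\\
\hline
characteristic $5$&15&15&15&11&9&5&5&5&1\\
characteristic $0$&17&15&13&11&9&7&5&3&1
\end{tabular}
\end{center}
\caption{The lengths of the blocks of $\kk[x,y]/(x^9,y^9)$.}
\label{fig:lengths}
\end{figure}

In both characteristics, $A(b)$ has the weak Lefschetz property and $A(b)/(\ell)$ has top degree $11$, so the Hilbert functions agree. In characteristic zero, the largest weighted degree is $39$, attained by $y_1^6y_2^5$. In characteristic $5$ this monomial vanishes, and $W(b)=37$ is attained by $y_1^4y_2^7$.
\end{example}

\section{Outlook and further questions}

We have determined $\nu(q)$, and shown how to obtain $c(R)$ from it, for every diagonal hypersurface. When $n\geq4$ and $T\leq2$, however, we have no general closed formula comparable to those in Theorems \ref{thm:fpt} and \ref{thm:three}. The difficulty is that different steps in an optimal admissible vector can use different powers $Q$ in Proposition \ref{prop:lambda}.

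\begin{question}
For $n\geq4$ and $T\leq 2$, can $c(R)$ be written in closed form in terms of $F$-pure thresholds and $\ell^1$-distances to lattice points?
\end{question}

Our proof of Theorem \ref{thm:rational} gives no useful bound for the modulus $N$, and it allows denominators $p^P-1$. Such denominators do not appear in Theorem \ref{thm:three}, where the answer for large $p$ depends only on the residue of $p$ modulo twice the least common multiple of the exponents.

\begin{question}
In Theorem \ref{thm:rational}, can one always take $N=2\operatorname{lcm}(d_1,\dots,d_n)$, with each $C_a(z)$ a polynomial in $1/z$?
\end{question}

\appendix

\section{Automata with a variable base}

Sets of integers defined by addition and by conditions on digits in a fixed base are recognized by finite automata. This goes back to B\"uchi, see \cite{BHMV}. For Theorem \ref{thm:rational} we need one automaton that works in all bases at once. We get it by labeling the transitions with formulas, as in the work of B\`es \cite{Bes}. The arguments are the usual ones, and we give them to show that they are uniform in the base.

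A \emph{Presburger set} is a subset of $\NN^m$ defined by a first-order formula in addition and order. These sets are exactly the finite unions of translates of finitely generated submonoids \cite{GS}. In particular, if the graph of a partial function $\NN\to\NN$ is a Presburger set, then there is an $N$ such that, for large arguments, the function is affine on each residue class modulo $N$ on which it is defined.

\begin{definition}
A \emph{uniform automaton} of arity $m$ consists of a finite set of states, subsets of initial and accepting states, and a Presburger set $E_{s,s'}\subseteq\NN\times\NN^m$ for each ordered pair of states.

Let $p\geq2$ and $L\geq1$ be integers. We write a tuple of $m$ integers in $[0,p^L)$ as a word $\omega_1\cdots\omega_L$ of digit vectors in $\{0,\dots,p-1\}^m$, with the most significant digits first. The tuple is \emph{accepted} if there are states $s_0,\dots,s_L$, with $s_0$ initial and $s_L$ accepting, such that $(p,\omega_i)\in E_{s_{i-1},s_i}$ for all $i$. The family of the sets $X_{p,L}$ of accepted tuples is called \emph{uniformly automatic}.
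\end{definition}

\begin{lemma}\label{lem:closure}
Fix $K\geq1$. Consider a first-order formula, with variables ranging over the integers in $[0,p^L)$, that is built from the relations
\[
x+y=z,\qquad x\leq y,\qquad x=1,\qquad x=p^{L-K},
\]
and ``$Q$ is a power of $p$ and $y=[x]_Q$''. Then the family it defines is uniformly automatic.
\end{lemma}

\begin{proof}
For addition, the states are the carries $0$ and $1$, with $0$ both initial and accepting. The transition from $s$ to $s'$ is allowed when the digits satisfy $\omega_x+\omega_y+s'=\omega_z+sp$. This is a Presburger condition since $s$ and $s'$ are constants. The relation $x\leq y$ will follow from addition by an existential quantifier. The relations $x=1$ and $x=p^{L-K}$ correspond to the words $0\cdots01$ and $0^{K-1}10\cdots0$. For the last relation, two states suffice. The word of $Q$ must have a single non-zero digit, equal to $1$, and the digits of $y$ must agree with those of $x$ up to and including that position, and vanish after it.

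It remains to treat the logical operations. Adding, permuting or identifying variables only changes the sets $E_{s,s'}$. For a conjunction, we take the product of the sets of states and intersect the transition sets. For an existential quantifier, we replace each transition condition by the condition that it holds for some value less than $p$ of the digit in question. For a negation, we use the subset construction and exchange accepting and non-accepting states. The condition that $(p,\omega)$ leads from one set of states to exactly another one is a Boolean combination of the sets $E_{s,s'}$. In all cases the transition sets remain Presburger sets, and the states do not depend on $p$.
\end{proof}

\begin{lemma}\label{lem:pumping}
Let $X_{p,L}$ be given by a uniform automaton of arity one with $S$ states. Assume that $X_{p,L}$ has a single element $F(p,L)$ for all primes $p$ and all $L\geq K$.
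\begin{enumerate}
\item For every prime $p$ and every $L\geq\max(K,S)$, there are $A,B\in\mathbb{Q}$ such that $F(p,L+i\,S!)=Ap^{i\,S!}+B$ for all $i\geq0$.
\item For every $L\geq K$, there is an $N$ such that, for large primes $p$, the number $F(p,L)$ is a polynomial in $p$ with rational coefficients on each residue class modulo $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
An accepting sequence of states for $F(p,L)$ has more than $S$ terms, so a state is repeated among the first $S+1$ of them. Hence the word of $F(p,L)$ factors as $uvw$, where $v$ has length $1\leq l\leq S$, and $uv^{j+1}w$ is accepted for all $j\geq0$. By assumption, this word represents $F(p,L+jl)$. Summing a geometric series shows that its value has the form $Ap^{jl}+B$. Since $l$ divides $S!$, we get (1).

For fixed $L$, the set of all $(p,\omega_1,\dots,\omega_L)$ such that $\omega_1\cdots\omega_L$ is the lexicographically first accepted word of length $L$ in base $p$ is a Presburger set. Each digit is thus a partial function of $p$ whose graph is a Presburger set, so for large $p$ it is affine on residue classes. As $F(p,L)=\sum_i\omega_ip^{L-i}$ for primes $p$, we get (2).
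\end{proof}

\end{document}
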